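\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\fa}{\mathfrak{a}}
\newcommand{\si}{\sigma}\newcommand{\ep}{\varepsilon}
\newcommand{\Ga}{\Gamma}\newcommand{\Om}{\Omega}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ch}{char}\DeclareMathOperator{\rank}{rank}

\title[Linear actions of finite abelian groups]
{Rationality problem of linear actions of finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

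\begin{document}

\begin{abstract}
Let $K$ be any field and $G$ a finite abelian group acting faithfully and linearly on a
$K$-vector space $V$. For the regular representation, Lenstra determined when the fixed field
$K(V)^G$ is rational over $K$. For an arbitrary $V$, his theorem decides only stable rationality.
We show that $K(V)^G$ and the projective fixed field $K(\bP(V))^G$ are rational as soon as they
are stably rational. This solves the linear Noether problem for all finite abelian groups, in all
dimensions and over all fields. As an application we treat the monomial automorphism
$x_1\mapsto\cdots\mapsto x_{n-1}\mapsto c/(x_1\cdots x_{n-1})$. We give a necessary and
sufficient condition for the rationality of its fixed field whenever $n$ is divisible neither by
$8$ nor by $\ch K$. The case $n=4$ is a theorem of Kang.
\end{abstract}

\maketitle

\section{Introduction}\label{seintro}

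Let $K$ be a field, $V\neq 0$ a finite-dimensional $K$-vector space and $G$ a finite subgroup of
$\mathrm{GL}(V)$. For a basis $w_1,\ldots,w_d$ of $V^*$ we put
\[
K(V):=K(w_1,\ldots,w_d),\qquad K(V)_0:=K(w_1/w_d,\ldots,w_{d-1}/w_d).
\]
An extension of $K$ is {\it rational} if it is purely transcendental, and {\it stably rational} if
it becomes rational after adjoining finitely many variables. The {\it linear Noether problem}
asks whether $K(V)^G$ and $K(V)_0^G$ are rational over $K$. When $V$ is the regular
representation, we write $K(G):=K(V)^G$.

For abelian $G$ the answer is affirmative if $K$ has enough roots of unity (Fischer
\cite{Fis15}), and negative in general (Swan \cite{Swa69}). After work of Endo-Miyata \cite{EM73}
and Voskresenski\u\i\ \cite{Vos73}, the regular representation was settled by Lenstra. To state
his result, let $F/K$ be a cyclic extension of degree $f$ with group $\langle\tau\rangle$, and put
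$\cO_F:=\bZ[\tau]/(\Phi_f(\tau))$, where $\Phi_f$ is the cyclotomic polynomial. Define
\[
\fa_F(G):=\prod (p,\tau-u_p)^{\dim_{\bF_p}(G^{p^{s-1}}/G^{p^s})}\subset\cO_F .
\]
Here the product runs over the powers $p^s$, $s\geq 1$, of odd primes $p\neq\ch K$ such that
$F=K(\zeta_{p^s})$, and $\tau(\zeta_p)=\zeta_p^{u_p}$.

\begin{theorem}[Lenstra {\cite[Main Theorem, Remark 5.7]{Len74}}]\label{thLen}
Let $K$ be any field and $G$ a finite abelian group. Then $K(G)$ is rational over $K$ if and only
if it is stably rational, if and only if both of the following conditions hold:\\
{\rm (a)} the ideal $\fa_F(G)$ is principal for every cyclic extension $F/K$;\\
{\rm (b)} if $\ch K\neq 2$, then $K(\zeta_{2^s})/K$ is cyclic, where $2^s$ is the $2$-part of the
exponent of $G$.
\end{theorem}

Let $\cC_n$ be the cyclic group of order $n$, and let $\mathcal{R}$ be the set of positive
integers which divide
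\[
2^2\cdot 3^k\cdot 5^2\cdot 7^2\cdot 11\cdot 13\cdot 17\cdot 19\cdot 23\cdot 29\cdot 31\cdot 37
\cdot 41\cdot 43\cdot 61\cdot 67\cdot 71
\]
for some $k\geq 0$.

\begin{theorem}[Plans \cite{Pla17}]\label{thPla}
$\bQ(\cC_n)$ is rational over $\bQ$ if and only if $n\in\mathcal{R}$.
\end{theorem}

By the no-name lemma, Theorem \ref{thLen} decides the stable rationality of $K(V)^G$ for every
faithful $V$. It does not decide rationality, and the two notions differ in general
\cite{BCSS85}. If $\ch K\nmid |G|$, then $K(V)^G$ is the function field of a torus. Stably
rational tori are known to be rational when the splitting group is cyclic of order $p^aq^b$ (see
\cite{Kly88}, \cite[Chapter 2]{Vos98}). Here, however, the splitting group is the Galois group of
an arbitrary cyclotomic extension. Representations of small dimension have been treated case by
case, often by reduction to monomial actions (see \cite{AHK00}, \cite{Kan04}, \cite{HKY11},
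\cite{KZ}).

Our main result is that the answer does not depend on the representation.

\begin{theorem}\label{thmain}
Let $K$ be any field and $G$ a finite abelian subgroup of $\mathrm{GL}(V)$. The following
conditions are equivalent:\\
{\rm (i)} $K(V)_0^G$ is rational over $K$;\\
{\rm (ii)} $K(V)^G$ is rational over $K$;\\
{\rm (iii)} $K(V)^G$ is stably rational over $K$;\\
{\rm (iv)} $G$ satisfies conditions {\rm (a)} and {\rm (b)} of Theorem \ref{thLen}.
\end{theorem}

\begin{corollary}\label{corQ}
Let $d\geq 1$ and let $\si\in\mathrm{GL}(d,\bQ)$ have finite order $n$. Then
$\bQ(w_1,\ldots,w_d)^{\langle\si\rangle}$ is rational over $\bQ$ if and only if
$n\in\mathcal{R}$.
\end{corollary}

We apply Theorem \ref{thmain} to the monomial $K$-automorphism
\begin{align}
\si_{n,c}\,:\, x_1\ \mapsto\ x_2\ \mapsto\ \cdots\ \mapsto\ x_{n-1}\ \mapsto\
\frac{c}{x_1\cdots x_{n-1}},\quad c\in K^\times,\label{mact}
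\end{align}
of order $n\geq 2$. Write $K_{n,c}:=K(x_1,\ldots,x_{n-1})^{\langle\si_{n,c}\rangle}$. This field
is rational for $n\leq 3$ (see \cite{AHK00}). The case $n=4$ is the class $G_{4,2,2}$ in the
three-dimensional classification of Hoshi, Kitayama and Yamasaki \cite{HKY11}. It contains
Hajja's non-rational field $\bQ_{4,-1}$ \cite{Haj83}, and it was solved by Kang.

\begin{theorem}[Kang {\cite[Theorem 1.8]{Kan04}}]\label{thKan}
Let $\ch K\neq 2$. If $c\in K^2$, or $-4c\in K^4$, or $-1\in K^2$, then $K_{4,c}$ is rational over
$K$. Otherwise it is not retract rational over $K$.
\end{theorem}

Putting $x_i=w_{i+1}/w_i$, we see that (\ref{mact}) is induced by the linear map
\begin{align}
w_1\ \mapsto\ w_2\ \mapsto\ \cdots\ \mapsto\ w_n\ \mapsto\ cw_1.\label{lact}
\end{align}
If $c$ is a root of unity of order $r$, this map has order $nr$. By Theorem \ref{thmain},
$K_{n,c}$ is then rational if and only if $K(\cC_{nr})$ is. In particular this settles all $n$ and
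$c$ over finite fields. For general $c$, non-abelian splitting fields appear and give new
obstructions. We write $q\,\|\,n$ if $q>1$ is a prime power which divides $n$ and is prime to
$n/q$.

\begin{theorem}\label{thmon}
Let $n\geq 2$ be divisible neither by $8$ nor by $\ch K$, and let $c\in K^\times$. Let $m$ be the
product of the odd $q\,\|\,n$ with $c\in K^q$. Then $K_{n,c}$ is rational over $K$ if and only if
it is stably rational, if and only if all of the following conditions hold:\\
{\rm (i)} $K(\cC_m)$ is rational over $K$;\\
{\rm (ii)} for every odd $q\,\|\,n$, either $\zeta_q+\zeta_q^{-1}\in K$ or the splitting field of
$t^q-c$ is cyclic over $K$;\\
{\rm (iii)} if $4\mid n$, then $c\in K^2$, or $-4c\in K^4$, or $-1\in K^2$.
\end{theorem}

\begin{corollary}\label{cormon}
Let $8\nmid n$ and $c\in\bQ^\times$. Then $\bQ_{n,c}$ is rational over $\bQ$ if and only if
$n\in\mathcal{R}$, $c\in\bQ^q$ for every odd $q\,\|\,n$ with $q\neq 3$, and, when $4\mid n$,
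either $c\in\bQ^2$ or $-4c\in\bQ^4$.
\end{corollary}

The method is confined to commutative groups, so it says nothing about the case of the
alternating group $G_{7,1,1}$ left open in \cite{HKY11}. We also do not decide the rationality of
$K_{n,c}$ for general $c$ when $8\mid n$ or $\ch K\mid n$.

Section \ref{senot} fixes notation. Section \ref{sepre} contains an exchange lemma for quotients
of tori and the facts which we need on cyclic splitting fields. Theorem \ref{thmain} is proved in
Sections \ref{secop} to \ref{semod}. Section \ref{secop} treats finite subgroups of a torus whose
order is prime to the degree of the splitting field, along the lines of Swan and Lenstra. The
main step is in Section \ref{senonmod}. There the Sylow subgroups of $G$ are exchanged for
subgroups of that kind, one at a time and in increasing order of the primes, without adding any
variable. Section \ref{semod} treats the modular case. Theorem \ref{thmon} is proved in Sections
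\ref{sepp} and \ref{segen}.

\section{Notation}\label{senot}

For $K$-varieties, $X\sim Y$ means that $X$ and $Y$ are birational over $K$. The character module
of a torus or of a finite subgroup $B$ of a torus is denoted by $\widehat{B}$. All finite subgroups
of tori are assumed to be defined over $K$ and of order not divisible by $\ch K$. If $T$ is split
by a Galois extension $L/K$ with group $\Ga$ and $M=\widehat{T}$, then $K(T)=L(M)^\Ga$, where
$L(M)$ is the fraction field of the group algebra $L[M]$.

For an \'etale $K$-algebra $E$ we put
\[
R_E:=R_{E/K}(\Gm),\qquad T_E:=R_E/\Gm .
\]
The torus $T_E$ is open in the projective space $\bP(E)$, so it is rational. If $E'\subset E$ is a
subalgebra, then $R_E\to R_E/R_{E'}$ has a rational section by Hilbert's Theorem 90. Hence
\begin{align}
T_E\ \longrightarrow\ T_E/T_{E'}\quad\text{has a rational section.}\label{sect}
\end{align}

Let $\cO$ be the ring of integers of a number field. If $D$ is a finite $\cO$-module with
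composition factors $\cO/\mathfrak{p}_i$, then $\cl(D)$ denotes the ideal class of
$\prod\mathfrak{p}_i$. By Steinitz's theorem, two $\cO$-lattices $J'\subset J$ of the same rank
are isomorphic if and only if $\cl(J/J')=1$.

A $\Ga$-lattice $M$ over $\bZ$ or over $\bZ_{(p)}$ is {\it quasi-permutation} if there is an exact
sequence $0\to M\to P\to Q\to 0$ with permutation lattices $P$ and $Q$. We write
$M_{(p)}:=M\otimes\bZ_{(p)}$.

\section{Preliminaries}\label{sepre}

\subsection{Rationality criteria}

Recall that $K(V)^G$ is rational over $K(V)_0^G$ (see \cite{Miy71}, \cite{AHK00}), and that
$K(V)^G$ and $K(G)$ become isomorphic after adjoining variables (see \cite[Section 1]{Len74}).
Together with Theorem \ref{thLen}, this gives
(i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) $\Leftrightarrow$ (iv) in Theorem \ref{thmain}. It
remains to prove (iii) $\Rightarrow$ (i).

\begin{theorem}[{\cite[Theorem 3.1]{AHK00}}]\label{thAHK}
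Let a finite group $G$ act on a rational function field $L(z)$, preserving $L$ and the set
$Lz+L$. Then $L(z)^G$ is rational over $L^G$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.6]{EM73}}, {\cite[Section 1]{Len74}}]\label{thEM}
A $K$-torus split by a Galois extension with group $\Ga$ is stably rational if and only if its
character lattice is a quasi-permutation $\Ga$-lattice.
\end{theorem}

The next lemma is standard.

\begin{lemma}\label{lemqp}
Consider $\Ga$-lattices over $\bZ$ or over $\bZ_{(p)}$.\\
{\rm (i)} If $0\to M_0\to M\to P_1\to 0$ is exact and $P_1$ is a permutation lattice, then $M_0$
is quasi-permutation if and only if $M$ is.\\
{\rm (ii)} If $M$ is quasi-permutation and a normal subgroup $N$ acts trivially on $M$, then $M$
is a quasi-permutation $\Ga/N$-lattice.
\end{lemma}
\begin{proof}
An extension of a permutation lattice by a permutation lattice splits. Hence an embedding
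$M\subset P$ with permutation cokernel restricts to one for $M_0$, and an embedding
$M_0\subset P$ with permutation cokernel gives one for $M$ by push-out. For (ii), take
$N$-invariants and use $H^1(N,M)=0$.
\end{proof}

\subsection{An exchange lemma}

\begin{lemma}\label{lemex}
Let $S\subset T$ be tori such that $T\to T/S$ has a rational section. Let $C\subset T$ be a finite
subgroup and $\overline{S}$ the image of $S$ in $\overline{T}:=T/C$. Suppose that an integer $h$
prime to $|C|$ annihilates $H^1(K',\overline{S})$ for all fields $K'\supset K$. Then
\[
\overline{T}/B\ \sim\ (\overline{S}/B)\times (T/SC)
\]
for every finite subgroup $B\subset\overline{S}$. In particular, if $B,B'\subset\overline{S}$ and
$\overline{S}/B\sim\overline{S}/B'$, then $\overline{T}/B\sim\overline{T}/B'$.
\end{lemma}
\begin{proof}
The generic fibre of $\overline{T}\to T/SC$ is an $\overline{S}$-torsor over $K':=K(T/SC)$. The
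given section provides it with a point over $K(T/S)$, which is a separable extension of $K'$ of
degree dividing $|C|$. So its class is killed by both $|C|$ and $h$, and is trivial. Thus
$\overline{T}\to T/SC$ has a rational section. Its image is a rational section of the
$\overline{S}/B$-torsor $\overline{T}/B\to T/SC$.
\end{proof}

If $S$ is split by an extension of degree $h$, then $h$ annihilates $H^1(K',\overline{S})$.

\subsection{Tori with a cyclic splitting field}

Let $F/K$ be cyclic of degree $f$ with group $\Ga=\langle\tau\rangle$, and let $M$ be a
$\Ga$-lattice. For $e\geq 1$, let $M_{\geq e}$ be the sublattice killed by the product of the
$\Phi_{e'}(\tau)$ with $e'\mid f$ and $e'\geq e$. For $e\mid f$ we put
\[
\gr_e M:=M_{\geq e}/M_{\geq e+1}.
\]
It is a lattice over $\cO_e:=\bZ[\tau]/(\Phi_e(\tau))$, and there is a canonical decomposition
\begin{align}
M[1/f]=\bigoplus_{e\mid f}(\gr_e M)[1/f].\label{dec}
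\end{align}

The following lemma is known in substance (see \cite[Section 2]{Len74}, \cite{Chi76},
\cite[Chapter 2]{Vos98}). We include a proof because we need it for all lattices and without
additional variables.

\begin{lemma}\label{lemcyc}
The tori with character lattices $M$ and $\bigoplus_{e\mid f}\gr_e M$ are birational over $K$.
\end{lemma}
\begin{proof}
Let $e$ be the largest index with $N:=\gr_e M\neq 0$. Then $N=\ker\Phi_e(\tau)\subset M$. Put
$Y:=F(N)^\times$, and write $x^\mu\in F(M)$ for the monomial attached to $\mu\in M$. We claim that
the inclusion $\iota:N\to Y$ extends to a $\Ga$-homomorphism $\varphi:M\to Y$. If so,
$\mu\mapsto x^\mu/\varphi(\mu)$ factors through $M/N$ and identifies $F(M)$ equivariantly with
$F(N\oplus M/N)$. The lemma then follows by induction on the rank.

The obstruction to extending $\iota$ lies in $\Ext^1_{\bZ[\Ga]}(M/N,Y)$, and this group commutes
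with localization. So it is enough to extend $\iota$ to a map $M_{(p)}\to Y_{(p)}$ for each prime
$p$. Write $e=e_0p^b$ and $f=f_0p^a$ with $p\nmid e_0f_0$. We have
\[
\bZ_{(p)}[\Ga]=\prod_{g\mid f_0}\bZ_{(p)}[\tau]/\bigl(\Phi_g(\tau^{p^a})\bigr).
\]
Let $M_1$ be the direct summand of $M_{(p)}$ corresponding to $g=e_0$. It contains $N_{(p)}$, and
it suffices to extend $\iota$ to $M_1$. By the maximality of $e$, the module $M_1$ is killed by
$\Phi_{e_0}(\tau^{p^b})$. If $b=0$, then $M_1=N_{(p)}$ and we are done. If $b\geq 1$, put
\[
U:=\bZ_{(p)}[\tau]/\bigl(\Phi_{e_0}(\tau^{p^b})\bigr),\qquad
U':=\bZ_{(p)}[\tau]/\bigl(\Phi_{e_0}(\tau^{p^{b-1}})\bigr).
\]
The module $N_{(p)}$ is free, say of rank $r$, over the semi-local Dedekind ring
$(\cO_e)_{(p)}\cong\ker(U\to U')$. So there is an exact sequence
$0\to N_{(p)}\to U^r\to (U')^r\to 0$.

Now $M_1/N_{(p)}$ is a lattice, and $U$ a projective module, over the group ring
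$\bZ_{(p)}[\Ga/\langle\tau^e\rangle]$. Hence $\Ext^1(M_1/N_{(p)},U)=0$ over this ring, and
$N_{(p)}\to U^r$ extends to $M_1$. On the other hand, $U'$ is a direct summand of the permutation
module $\bZ_{(p)}[\Ga/\langle\tau^{e/p}\rangle]$. Hence
$\Ext^1_{\bZ_{(p)}[\Ga]}(U',Y_{(p)})=0$ by Shapiro's lemma and Hilbert's Theorem 90, and $\iota$
extends to $U^r$. The composite $M_1\to U^r\to Y_{(p)}$ is the required map.
\end{proof}

\begin{corollary}\label{corcyc}
Let $S$ be a torus split by $F$ and $B\subset S$ a finite subgroup. Let $M'\subset M$ be the
character lattices of $S/B$ and $S$.\\
{\rm (i)} If $\cl(\gr_eM/\gr_eM')=1$ for all $e\mid f$, then $S/B\sim S$.\\
{\rm (ii)} For every integer $h\geq 1$ there is a finite subgroup $B'\subset S$ of order prime to
$h$ such that $S/B'\sim S/B$.
\end{corollary}
\begin{proof}
(i) follows from Lemma \ref{lemcyc} and Steinitz's theorem.

(ii) We may assume that $h$ is divisible by $f$, and by $\ch K$ if this is positive. Every ideal
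class of $\cO_e$ contains an integral ideal prime to $h$. So $\gr_eM$ has a submodule
$J_e\cong\gr_eM'$ of index prime to $h$. By (\ref{dec}) there is a natural surjection
$M\to\bigoplus_e(\gr_eM)/J_e$. Its kernel $M''$ satisfies $\gr_eM''=J_e$, as one sees by
localizing at the primes dividing $f$ and by inverting $f$. Take $B'$ with
$\widehat{B'}=M/M''$ and apply Lemma \ref{lemcyc}.
\end{proof}

\section{The case of coprime order}\label{secop}

In this section and the next, $L/K$ is an abelian extension with group $\Ga$, and
\[
E=E_1\times\cdots\times E_l,\quad K\subset E_i\subset L,\qquad T:=T_E .
\]
For an intermediate field $F$ we define the subtorus
\[
S_F:=T_{(E_1\cap F)\times\cdots\times(E_l\cap F)}\ \subset\ T.
\]
It is split by $F$, and $T\to T/S_F$ has a rational section by (\ref{sect}). Thus Lemma
\ref{lemex} applies to $S_F$ and any $C$ of order prime to $[F:K]$.

\begin{theorem}\label{thcop}
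Let $B\subset T$ be a finite subgroup of order prime to $|\Ga|$. If $T/B$ is stably rational, then
it is rational.
\end{theorem}
\begin{proof}
The primitive idempotents $\ep_F$ of $\bQ[\Ga]$ correspond to the cyclic subextensions $F/K$ of
$L/K$, and $\ep_F\bZ[\Ga]=\cO_F$. Since $\ep_F\in\bZ[1/|\Ga|][\Ga]$, we have a decomposition
\[
B=\prod_F B_F,\qquad \widehat{B_F}=\ep_F\widehat{B}.
\]
The character lattice of $T/S_F$ is the kernel of
\[
\bigoplus_i\bZ[\Gal(E_i/K)]\ \longrightarrow\ \bigoplus_i\bZ[\Gal((E_i\cap F)/K)],
\]
and this kernel is killed by $\ep_F$. Hence it restricts trivially to $B_F$, that is,
$B_F\subset S_F$.

We show that $\cl(\widehat{B_F})=1$, by the argument of \cite{Swa69} and \cite{Len74}. Let
$P:=\widehat{R_E}$, so that $P/\widehat{T}=\bZ$. Since $H^1(\Ga,\widehat{B})=0$, the surjection
$\widehat{T}\to\widehat{B}$ extends to $P$. Let $P'$ be the kernel of this extension. The torus
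with character lattice $P'$ is a $\Gm$-torsor over $T/B$, so it is stably rational. By Theorem
\ref{thEM} there is an exact sequence $0\to P'\to P_1\to P_2\to 0$ with permutation lattices
$P_1$, $P_2$. It splits, because $H^1(H,P')\cong H^1(H,P)=0$ for all subgroups $H\subset\Ga$.

For a transitive permutation lattice $Q$, the module $\ep_FQ\subset Q\otimes\bQ$ is $0$ or
isomorphic to $\cO_F$. So $\ep_FP$ is free over $\cO_F$, and $\ep_FP'$ is stably free, hence free.
As $\ep_FP/\ep_FP'\cong\widehat{B_F}$, we get $\cl(\widehat{B_F})=1$.

Now we remove the factors $B_F$ one at a time. Let $C$ be a product of some of the $B_{F'}$ with
$F'\neq F$, and let $\overline{S}$ be the image of $S_F$ in $T/C$. Then $B_F$ embeds in
$\overline{S}$. For this subgroup, (\ref{dec}) shows that the module $\gr_eM/\gr_eM'$ of Corollary
\ref{corcyc} is $\widehat{B_F}$ if $e=[F:K]$, and is $0$ otherwise. Hence
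$\overline{S}/B_F\sim\overline{S}$, and Lemma \ref{lemex} gives $T/CB_F\sim T/C$. By induction
$T/B\sim T$, which is rational.
\end{proof}

\section{The case where $\ch K\nmid |G|$}\label{senonmod}

We prove (iii) $\Rightarrow$ (i) of Theorem \ref{thmain} when $\ch K\nmid |G|$. Put
$L:=K(\zeta_{|G|})$. By Maschke's theorem we may identify $V$ with an algebra
$E=E_1\times\cdots\times E_l$ as in Section \ref{secop}, and $G$ with a subgroup of $E^\times$
acting by multiplication. If $A$ is the image of $G$ in $T(K)$, then
\[
K(V)_0^G=K(T/A).
\]
By assumption $T/A$ is stably rational.

Let $p_1<\cdots<p_r$ be the primes dividing $|G|$. Let $q_j$ be the exponent of the Sylow
$p_j$-subgroup of $G$, let $A_j\subset A$ be the image of that subgroup, and put
$F_j:=K(\zeta_{q_j})$. We need three facts.

\begin{enumerate}
\item[(1)] $F_j/K$ is cyclic. This is clear for odd $p_j$. For $p_j=2$ it is condition (b) of
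Theorem \ref{thLen}, which holds because $K(G)$ is stably rational.
\item[(2)] $A_j\subset S_{F_j}$. Indeed, the components of an element of the Sylow
$p_j$-subgroup are $q_j$-th roots of unity, so the $i$-th component lies in $E_i\cap F_j$.
\item[(3)] $[F_j:K]$ is prime to $p_{j+1}\cdots p_r$, because it divides $(p_j-1)q_j$.
\end{enumerate}

\begin{lemma}
For $0\leq j\leq r$ there is a finite subgroup $B_j\subset T$ of order prime to $|\Ga|$ such that
\[
T/A\ \sim\ T/(B_jA_{j+1}\cdots A_r).
\]
\end{lemma}
\begin{proof}
Take $B_0=1$. Given $B_{j-1}$, put $C:=B_{j-1}A_{j+1}\cdots A_r$. Its order is prime to $[F_j:K]$
by (3). Let $\overline{A}_j$ and $\overline{S}$ be the images of $A_j$ and $S_{F_j}$ in
$\overline{T}=T/C$. Then $\overline{A}_j\subset\overline{S}$ by (2). By (1) and Corollary
\ref{corcyc} (ii), there is a finite subgroup $\overline{B}\subset\overline{S}$ of order prime to
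$|\Ga|\,|C|$ with $\overline{S}/\overline{B}\sim\overline{S}/\overline{A}_j$. Lemma \ref{lemex}
gives
\[
T/A\ \sim\ \overline{T}/\overline{A}_j\ \sim\ \overline{T}/\overline{B}.
\]
The inverse image of $\overline{B}$ in $T$ is $C\times B'$ with $B'\cong\overline{B}$, since the
orders of $C$ and $\overline{B}$ are coprime. Put $B_j:=B_{j-1}B'$.
\end{proof}

For $j=r$ we obtain $T/A\sim T/B_r$. This torus is rational by Theorem \ref{thcop}. Hence
$K(V)_0^G$ is rational over $K$.

\section{The case where $\ch K\mid |G|$}\label{semod}

Let $p=\ch K$ and $G=G_p\times G'$, where $G_p$ is the Sylow $p$-subgroup. Put $W:=V^*$ and
$W_1:=W^{G_p}$. Each nonzero $G'$-isotypic component of $W$ is stable under $G_p$, so it contains
a nonzero vector of $W_1$. Therefore an element of $G'$ which is a scalar on $W_1$ is the same
scalar on $W$. In particular $G'$ acts faithfully on $V_1:=W_1^*$. Put $L_1:=K(V_1)_0$, the
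subfield of $K(V)_0$ generated by the ratios of elements of $W_1$.

Fix $0\neq w_0\in W_1$, and let $\widetilde{W}\subset K(V)_0$ be the $L_1$-span of the elements
$w/w_0$, $w\in W$. It is stable under $G$. For any $L_1$-basis $1,y_1,\ldots,y_k$ of
$\widetilde{W}$, the field $K(V)_0$ is the rational function field $L_1(y_1,\ldots,y_k)$.

The kernel of the action of $G'$ on $L_1$ consists of scalars, which act trivially on
$\widetilde{W}$. By Galois descent we may therefore choose the $y_i$ to be $G'$-invariant. Then
\[
K(V)_0^{G'}=L_1^{G'}(y_1,\ldots,y_k).
\]
The $p$-group $G_p$ acts $L_1^{G'}$-linearly on $\widetilde{W}^{G'}$ and fixes $1$. Since the
characteristic is $p$, we may choose the $y_i$ so that this action is triangular. Applying Theorem
\ref{thAHK} $k$ times, we find that $K(V)_0^G$ is rational over $L_1^{G'}=K(V_1)_0^{G'}$.

If $K(V)^G$ is stably rational, then so are $K(V_1)_0^{G'}$ and $K(V_1)^{G'}$. By Section
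\ref{senonmod} the field $K(V_1)_0^{G'}$ is rational, and hence so is $K(V)_0^G$. This completes
the proof of Theorem \ref{thmain}. Corollary \ref{corQ} follows from Theorem \ref{thPla}.

\section{The case of $\si_{q,c}$ with $q$ an odd prime power}\label{sepp}

From now on $\ch K\nmid n$. Put
\[
E(n):=K[t]/(t^n-c),\qquad X_n:=T_{E(n)}/\langle t\rangle .
\]
The linear map (\ref{lact}) and its transpose are similar to multiplication by $t$ on $E(n)$.
Hence $K_{n,c}=K(X_n)$.

In this section $q=p^s$ with $p$ an odd prime, and $\Ga$ is the Galois group of $t^q-c$. Fix a
root $\theta$ and identify the set of roots $\theta\zeta_q^x$ with $\Om:=\bZ/q\bZ$. Then $\Ga$ is a
group of maps $x\mapsto ux+b$, where the {\it linear part} $u$ gives the action on $\zeta_q$. The
character lattice of $T_{E(q)}$ is the augmentation kernel $I\subset\bZ[\Om]$. The character
lattice $M_q$ of $X_q$ is given by the exact sequence
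\begin{align}
0\ \to\ M_q\ \to\ \bZ[\Om]\ \to\ D:=\bZ\oplus\bZ/q\bZ\ \to\ 0,\qquad [x]\mapsto(1,x),\label{seqD}
\end{align}
where $x\mapsto ux+b$ acts on $D$ by $(k,y)\mapsto(k,uy+bk)$.

\subsection{The affirmative cases}

\begin{lemma}\label{lemaff}
{\rm (i)} If $\Ga$ is cyclic and $c\notin K^q$, then $X_q$ is rational.\\
{\rm (ii)} If $\zeta_q+\zeta_q^{-1}\in K$, then $X_q$ is rational.
\end{lemma}
\begin{proof}
Suppose first that $\Ga$ is a cyclic $p$-group. The modules $\gr_eI/\gr_eM_q$ have $p$-power
order, and the unique prime above $p$ in $\cO_e$ is principal because $e$ is a power of $p$. So
$X_q\sim T_{E(q)}$ by Corollary \ref{corcyc} (i), and $X_q$ is rational.

(i) A nontrivial element of $\Ga$ of order prime to $p$ has $u\not\equiv 1\pmod p$, so it fixes
exactly one root. As $\Ga$ is abelian, that root would lie in $K$. Hence $\Ga$ is a $p$-group.

(ii) If $\zeta_q\in K$, then $\Ga$ is a cyclic $p$-group. Otherwise $K':=K(\zeta_q)$ is quadratic
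over $K$, and all linear parts are $\pm 1$. Let $\rho$ be the translation $x\mapsto x+1$. We have
$M_q=(\rho-1)I=(\rho-\rho^{-1})I$, because $\rho^2$ generates $\langle\rho\rangle$. An element of
$\Ga$ conjugates $\rho-\rho^{-1}$ to $u(\rho-\rho^{-1})$. So $M_q$ is isomorphic to $I$ twisted by
the quadratic character of $K'$, that is,
\[
X_q\cong R_{E(q)\otimes K'}/(R_{E(q)}\cdot R_{K'}).
\]

This torus is rational by a theorem of Klyachko \cite{Kly88}; we recall the argument of
\cite{FG17} in our case. Put $g=(q-1)/2$. Polynomials in $t$ of degree $\leq g$ with coefficients
in $K'$ give a rational map $R_{K'/K}(\bP^g)\dashrightarrow X_q$. Over the separable closure it
sends a pair of polynomials $(f_1,f_2)$ to the vector $y$ of values of $f_1/f_2$ at the $q$ roots,
taken up to a scalar. Let $f_1,f_2$ be coprime of degree $g$. If $h_1,h_2$ have degree $\leq g$
and $h_1=yh_2$ at all roots, then $h_1f_2=h_2f_1$ because $2g<q$. Thus $(h_1,h_2)$ is a multiple
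of $(f_1,f_2)$. So the point of $\bP^g\times\bP^g$ is recovered from $y$ by solving linear
equations. Both varieties have dimension $q-1$, hence the map is birational.
\end{proof}

\subsection{The negative cases}

\begin{theorem}\label{thneg}
If $(M_q)_{(p)}$ is a quasi-permutation $\Ga$-lattice, then $\Ga$ is cyclic or
$\zeta_q+\zeta_q^{-1}\in K$.
\end{theorem}
\begin{proof}
We localize all modules at $p$ without changing the notation. Let $Z$ be the group of translations
of $\Om$ by multiples of $q/p$. Let $\Ga_p$ be the normal Sylow $p$-subgroup of $\Ga$, defined by
$u\equiv 1\pmod p$.

\smallskip
{\it Step 1: $\Ga_p$ is cyclic.} Otherwise it contains a subgroup $H\cong\cC_p\times\cC_p$. The
translations in $H$ and the linear parts of $H$ form cyclic groups, so both have order $p$. Thus
$s\geq 2$, $Z\subset H$, and $H$ contains a map $x\mapsto(1+q/p)x+b$. The $p$-th power of this map
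is the translation by $pb$, so $q/p$ divides $b$. Therefore
\[
H=\{\,x\mapsto x+(q/p)(ix+j)\mid i,j\in\bZ/p\bZ\,\},\qquad D^H=pD .
\]

Let $\Om_0$ be the union of the $H$-orbits of $0$ and $1$. These are two distinct orbits of length
$p$. The map $\bZ_{(p)}[\Om_0]\to D$ is surjective; let $M_0$ be its kernel. Then $M_q/M_0$ is a
permutation $H$-lattice. By Lemma \ref{lemqp} there is an exact sequence
\[
0\to M_0\to P\to Q\to 0
\]
with permutation $H$-lattices $P$ and $Q$. The two orbit sums in $\Om_0$ map to $(p,0)$ and
$(p,p)$, which generate $D^H$. Hence
\[
H^1(H,M_0)=0,\qquad \rank M_0=2p-1,\qquad \rank M_0^H=1 .
\]

Let $a$ and $a'$ be the numbers of $H$-fixed elements in permutation bases of $P$ and $Q$.
Comparing ranks gives $a-a'\equiv -1\pmod p$. Let $\overline{P}$ and $\overline{Q}$ be the
$H$-coinvariants of $P/pP$ and $Q/pQ$. They have the $H$-orbits as bases, so the surjection
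$\overline{P}\to\overline{Q}$ has a kernel of dimension $\rank M_0^H=1$. The images of $P^H$ in
$\overline{P}$ and of $Q^H$ in $\overline{Q}$ have dimensions $a$ and $a'$. The first maps onto the
second, because $H^1(H,M_0)=0$. Hence $0\leq a-a'\leq 1$. This is impossible for $p\geq 3$.

\smallskip
{\it Step 2: if $Z\subset\Ga$, then $[\Ga:\Ga_p]\leq 2$.} We use an eigenvalue test which is
familiar for norm one tori (cf. \cite{CS77}, \cite[Proposition 2.2]{GLX}). The norm of $Z$ acts on
$D$ as multiplication by $p$, and $D^Z=\{(k,y)\mid p\text{ divides }k\}$. It follows that
$\widehat{H}^{-1}(Z,D)=0$ and $\widehat{H}^0(Z,D)\cong\bF_p$, with $\Ga$ acting on the latter
through $u$. Since $Z$ acts freely on $\Om$, the sequence (\ref{seqD}) gives
$\widehat{H}^0(Z,M_q)=0$ and $H^1(Z,M_q)\cong\widehat{H}^0(Z,D)$. So an exact sequence
$0\to M_q\to P\to Q\to 0$ with permutation $\Ga$-lattices $P$, $Q$ yields an exact sequence of
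$\Ga$-modules
\[
0\to\widehat{H}^0(Z,P)\to\widehat{H}^0(Z,Q)\to\widehat{H}^0(Z,D)\to 0 .
\]
The first two terms are permutation modules over $\bF_p$, on the $Z$-fixed basis elements.

Write $\Ga=\Ga_p\rtimes\langle\gamma\rangle$, where the order $e$ of $\gamma$ divides $p-1$. On a
permutation module, all primitive $e$-th roots of unity occur as eigenvalues of $\gamma$ with the
same multiplicity. On the last term exactly one of them occurs. Hence $e\leq 2$.

\smallskip
{\it Step 3.} Suppose that $\Ga$ is not cyclic. Its linear parts form a cyclic group, so $\Ga$
contains a nontrivial translation and hence contains $Z$. By Steps 1 and 2, $\Ga_p$ is cyclic and
$\gamma$ has order $2$, with linear part $-1$. As $\gamma$ inverts $Z$, it inverts $\Ga_p$. So
$\Ga_p$ is the commutator subgroup of $\Ga$ and consists of translations. Thus all linear parts
are $\pm 1$, that is, $\zeta_q+\zeta_q^{-1}\in K$.
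\end{proof}

\section{The case of $\si_{n,c}$ with $8\nmid n$}\label{segen}

We prove Theorem \ref{thmon}. Put $T:=T_{E(n)}$. For $a\mid n$, the subalgebra
$K[t^{n/a}]\cong E(a)$ gives a subtorus $S_a\subset T$. It contains the subgroup
$A_a:=\langle t^{n/a}\rangle$ of order $a$, and $S_a/A_a=X_a$.

Let $a$ and $b$ be coprime divisors of $n$. Then $S_a\cap A_b=1$. The group $H^1(K',S_a)$ is the
kernel of $\mathrm{Br}(K')\to\mathrm{Br}(E(a)\otimes K')$, so it is killed by $a$. By (\ref{sect})
and Lemma \ref{lemex}, with $W:=T/S_aA_b$, we have
\begin{align}
T/A_{ab}\ \sim\ X_a\times W,\qquad T/A_b\ \sim\ S_a\times W.\label{two}
\end{align}
Since $S_a$ and $T$ are rational, this has two consequences:
\begin{enumerate}
\item[(I)] $X_n$ is stably birational to $\prod_{q\|n}X_q$;
\item[(II)] if $X_a$ is rational, then $T/A_{ab}\sim T/A_b$.
\end{enumerate}

By the definition of $m$ we have $c\in K^m$. After rescaling $t$, we see that
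$K(X_m)=K(V)_0^{\cC_m}$ for the regular representation $V$ of $\cC_m$. So, by Theorem
\ref{thmain}, condition (i) of Theorem \ref{thmon} holds if and only if $X_m$ is rational, if and
only if $X_m$ is stably rational.

If conditions (ii) and (iii) hold, then $X_q$ is rational for every $q\,\|\,n$ with $q\nmid m$.
For odd $q$ this is Lemma \ref{lemaff}. For $q=4$ it is Theorem \ref{thKan}, and $X_2$ is a
one-dimensional torus.

\subsection{Sufficiency}
Assume (i), (ii) and (iii). Applying (II) to each $q\,\|\,n$ with $q\nmid m$, and then to $a=m$
and $b=1$, we get
\[
X_n=T/A_n\ \sim\ T/A_m\ \sim\ T .
\]
Hence $K_{n,c}$ is rational over $K$.

\subsection{Necessity}
Assume that $X_n$ is stably rational. By (I), so is $\prod_{q\|n}X_q$.

Let $q=p^s\,\|\,n$ be odd. By Theorem \ref{thEM}, the lattice
$\bigoplus_{q'\|n}(\widehat{X_{q'}})_{(p)}$ is quasi-permutation. For $q'\neq q$, the summand
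$(\widehat{X_{q'}})_{(p)}$ equals $(\widehat{T_{E(q')}})_{(p)}$, which embeds in a permutation
lattice with cokernel $\bZ_{(p)}$. Applying Lemma \ref{lemqp} (i) twice and then Lemma \ref{lemqp}
(ii), we see that $(M_q)_{(p)}$ is quasi-permutation for the Galois group of $t^q-c$. So (ii)
holds by Theorem \ref{thneg}.

Let $4\mid n$. If $K$ is finite and $-1\notin K^2$, then $K^2=K^4$ contains $c$ or $-4c$, so (iii)
is automatic. If $K$ is infinite, then $X_4$ is retract rational, being a direct factor of a
stably rational torus \cite[Theorem 3.14]{Sal84}. So (iii) holds by Theorem \ref{thKan}.

Now $X_q$ is rational for all $q\,\|\,n$ with $q\nmid m$. By (II) and (\ref{two}), $X_n$ is stably
birational to $X_m$. Hence $X_m$ is stably rational and (i) holds. This proves Theorem
\ref{thmon}.

\subsection{The case $K=\bQ$}
For odd $q$ the Galois group of $t^q-c$ over $\bQ$ is not a $p$-group. As in the proof of Lemma
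\ref{lemaff} (i), it is therefore cyclic if and only if $c\in\bQ^q$. Also
$\zeta_q+\zeta_q^{-1}\in\bQ$ only for $q=3$. So (ii) says that $c\in\bQ^q$ for all odd
$q\,\|\,n$ with $q\neq 3$. In that case $n/m$ divides $12$, and $m\in\mathcal{R}$ if and only if
$n\in\mathcal{R}$. Corollary \ref{cormon} now follows from Theorem \ref{thPla}.

\end{document}
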